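\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\Del}{\Delta}
\newcommand{\Lam}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title[Large-time behavior for nonconvex obstacle problems]
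{Large-time behavior for nonconvex obstacle problems and systems of degenerate viscous Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every bounded solution of a monotone system of degenerate viscous Hamilton--Jacobi equations on the torus, constrained by a lower and an upper obstacle, converges uniformly as time goes to infinity. The diffusions may be controlled and may degenerate arbitrarily. For smooth Hamiltonians, convexity is required only along the kernel of the diffusion matrix. None is needed in the other directions of the gradient, or in the unknown. A smooth example shows that convexity in the Hessian cannot be dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Result}

This paper is concerned with the behavior as $t\to\infty$ of the solution $u=(u_1,\dots,u_N)$ of the bilateral obstacle problem
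\[
{\rm (C)}\quad
\begin{cases}
\max\big\{\min\{(u_i)_t+F_i(x,u,Du_i,D^2u_i),\,u_i-\psi_i^-\},\,u_i-\psi_i^+\big\}=0,\\
u(\cdot,0)=u_0,
\end{cases}
\]
posed in $\T^n\times(0,\infty)$ for $1\le i\le N$, where $\T^n=\R^n/\Z^n$ and
\begin{equation}\label{def:F}
F_i(x,r,p,X):=\max_{a\in\cA}\big\{-\tr\big(A_i^a(x)X\big)+H_i^a(x,r,p)\big\}.
\end{equation}
Here $\cA$ is a compact metric space, $r\in\R^N$, $p\in\R^n$, and $X$ is a symmetric matrix. Single equations ($N=1$), semilinear equations ($\cA$ a point), and problems with one obstacle or none are special cases. We write $\one=(1,\dots,1)\in\R^N$ and make the following assumptions for every $i$.
\begin{itemize}
\item[(H1)] $A_i^a=\sig_i^a(\sig_i^a)^T$. The $n\times n$ matrix $\sig_i^a(x)$ and the function $H_i^a(x,r,p)$ are continuous in all variables, including $a$, and locally Lipschitz in $(x,r,p)$ uniformly in $a$. Each obstacle $\psi_i^\pm$ is Lipschitz or identically $\pm\infty$, and $\psi_i^-<\psi_i^+$. The datum $u_0$ is continuous, and $\psi_i^-\le u_{0,i}\le\psi_i^+$.
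\item[(H2)] For every $R>0$, uniformly in $a$, $x$ and $|r|\le R$, we have $H_i^a/|p|\to\infty$ as $|p|\to\infty$, and $|D_xH_i^a|\le C_R(1+|H_i^a|)$ for a.e.\ $x$.
\item[(H3)] $H_i^a$ is nonincreasing in $r_j$ for $j\ne i$, and $k\mapsto H_i^a(x,r+k\one,p)$ is nondecreasing.
\end{itemize}
In addition, one of the next two conditions, the same for all $i$, is assumed.
\begin{itemize}
\item[(H4a)] $H_i^a$ has second derivatives in $(r,p)$, continuous in all variables, and
\[
D^2_{pp}H_i^a(x,r,p)\,q\cdot q>0\qquad\text{for all } q\in\ker A_i^a(x),\ q\neq0.
\]
\item[(H4b)] $H_i^a(x,r,p)=G_i^a(x,r,p)+f_i^a(x,r,\sig_i^a(x)^Tp)$, where $G_i^a$ is continuous in all variables and strictly convex in $p$, and $f_i^a$ is locally Lipschitz uniformly in $a$. For each $a$, $x$ and $j\neq i$, the function $H_i^a(x,\cdot,\cdot)$ is either independent of $r_j$ or strictly decreasing in $r_j$.
\end{itemize}
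Condition (H3) is the usual monotonicity behind the comparison principle. The last requirement of (H4b) is empty when $N=1$. Neither (H4a) nor (H4b) asks $H_i^a$ to be convex in $p$ or in $r$.
\smallskip

Problems with two obstacles describe zero-sum games in which both players may stop. Nonlinear terms in $u$ and $\sig^TDu$ come from recursive and robust control. We refer to \cite{CK,P}, and to \cite{HW} for recent work on the stationary problem.
\smallskip

The large-time behavior of
\begin{equation}\label{eq:HJ}
u_t-\tr\big(A(x)D^2u\big)+H(x,Du)=0
\end{equation}
was first understood in two extreme cases. If $A\equiv0$, convergence was proved in \cite{NR,F,DS,BS,BIM} under strict convexity of $H$ or a substitute for it, and it can fail without such a condition \cite{BS}. If $A$ is positive definite, no convexity is needed, because the strong maximum principle is available \cite{BS2}. Cagnetti, Gomes, Mitake and Tran \cite{CGMT} reached arbitrary $A\ge0$, and linearly coupled systems, for uniformly convex $H$. Mitake and Tran \cite{MT} added an upper obstacle, and the limit for \eqref{eq:HJ} was identified in \cite{GMT}. Ley and Nguyen \cite{LN,LN2} treated Bellman operators, systems and some nonconvex Hamiltonians, under an ellipticity condition outside the set where the diffusion vanishes. For first order systems see \cite{CLLN,MT2}, and for first order equations depending on $u$ see \cite{SWY}.

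The results of \cite{CGMT,MT} rest on convexity of the whole equation: an average of two solutions is a subsolution. An upper obstacle respects this property. It is lost as soon as there is a lower obstacle, a nonconvex coupling, or a nonconvex Hamiltonian, and the strong maximum principle cannot replace it when $A$ degenerates. Our aim is to find out how much convexity is really needed. We first record that (C) is well posed.

\begin{prop}\label{prop:wp}
Assume {\rm(H1)--(H3)}. Then {\rm(C)} has a unique continuous viscosity solution $u$. For any two solutions, $\|u(\cdot,t)-\tilde u(\cdot,t)\|_{\infty}$ is nonincreasing in $t$. If $u_0\in C^2$, and if either $u$ is bounded or the $H_i^a$ do not depend on $r$, then $u$ is Lipschitz on $\T^n\times[0,\infty)$.
\end{prop}

The possible limits are the solutions $V$ of
\[
{\rm (EO)}\quad
\max\big\{\min\{F_i(x,V,DV_i,D^2V_i),\,V_i-\psi_i^-\},\,V_i-\psi_i^+\big\}=0\quad\text{in }\T^n,
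\]
which are in general far from unique.

\begin{thm}[Main Theorem]\label{thm:main}
Assume {\rm(H1)--(H3)} and either {\rm(H4a)} or {\rm(H4b)}. If the solution $u$ of {\rm(C)} is bounded, then $u(\cdot,t)$ converges uniformly on $\T^n$ to a solution of {\rm(EO)} as $t\to\infty$.
\end{thm}

The solution is bounded if all obstacles are finite. By Proposition \ref{prop:wp} it is also bounded if (EO) has a solution. So \emph{all solutions converge as soon as one stationary solution exists}. If there are no obstacles, $H_i^a(x,r+k\one,p)$ does not depend on $k$, and the ergodic problem
\[
{\rm(E)}\qquad F_i(x,v,Dv_i,D^2v_i)=c_H\quad\text{in }\T^n
\]
has a solution $(v,c_H)$, then the theorem applied to $H_i^a-c_H$ gives the convergence of $u+c_Ht\one$. For a single equation the picture is complete.

\begin{cor}\label{cor:scalar}
In the setting of Theorem \ref{thm:main}, let $N=1$ and let $H^a$ be independent of $r$. Then {\rm(E)} has a solution $(v,c_H)$, and the following hold.\\
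{\rm(i)} If $c_H>0$ and $\psi^-\equiv-\infty$, or if $c_H<0$ and $\psi^+\equiv+\infty$, then $u+c_Ht$ converges uniformly to a solution of {\rm(E)}.\\
{\rm(ii)} In all other cases, $u$ converges uniformly to a solution of {\rm(EO)}.
\end{cor}

A nonnegative matrix $A\in C^2$ has a Lipschitz square root \cite[Theorem 5.2.3]{SV}, so the corollary contains the main theorem of \cite{MT} and the scalar theorem of \cite{CGMT}. Condition (H4a) joins the two extreme cases above. It is strict convexity where $A=0$, and it imposes no convexity where $A>0$. For instance, if $A=\al(x)I$, then $H$ has to be convex only at the zeros of $\al$. To our knowledge, no convergence theorem for general degenerate diffusions was known with a lower obstacle, with a nonconvex coupling, or with nonconvexity of this kind in the gradient. The nonconvex first order Hamiltonians of \cite{BS,BIM} are of a different type and are not covered.

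The convexity that remains cannot be removed. Along the kernel this is classical: if $A$ is constant, $q\in\Z^n\cap\ker A$, and $H(sq)=s$ for $|s|\le1$, then $\frac1{2\pi}\sin(2\pi(q\cdot x-t))$ solves \eqref{eq:HJ}. Convexity in the Hessian is also needed, even when the Hamiltonian is uniformly convex.

\begin{thm}\label{thm:counter}
For $n=3$ there are smooth $A^a(x)$ and $H^a(x,p)$ satisfying {\rm(H1)--(H3)}, with $D^2_{pp}H^a\ge\theta I$ for some $\theta>0$ and with $\ker A^a(x)$ independent of $a$, such that
\begin{equation}\label{eq:isaacs}
u_t+\min_{a\in\cA}\big\{-\tr\big(A^a(x)D^2u\big)+H^a(x,Du)\big\}=0
\end{equation}
has a smooth time-periodic solution that is not stationary.
\end{thm}

Let us describe the proof of Theorem \ref{thm:main}. As in \cite{BS,BIM,LN}, we measure the failure of monotonicity in time by the largest increase of a solution, minus a price $m$ per unit of time. The new step is a second maximization, with a lower price $m'$, carried out \emph{only over the maximizers of the first}. At a point selected in this way the obstacles are inactive and the nonconvex coupling nearly drops out. The two maximizations give time derivatives $m$ and $m'$, whereas the equation forces these to be equal.

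To make this rigorous we use a three-point test function, in the spirit of the semiconcavity estimate of Ishii and Lions \cite{IL}, with two additional degrees of freedom. First, the diffusions at the three points run at different speeds. This replaces the second derivative estimates that \cite{CGMT,MT} obtain from the adjoint method. Second, the weight of the second maximization is itself a variable. This plays the role of a Hopf--Cole transform, or of a Girsanov density, and absorbs the nonconvexity in the directions of the noise.

\medskip
Section 2 contains the proof of Proposition \ref{prop:wp} and two elementary lemmas. In Section 3 we state a rigidity theorem for entire solutions, deduce Theorem \ref{thm:main} and Corollary \ref{cor:scalar} from it, and prove it by means of the key estimates in Lemmas \ref{lem:key1} and \ref{lem:key2}. Theorem \ref{thm:counter} is proved in Section 4.

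\section{Preliminaries}

Solutions are always understood in the viscosity sense \cite{CIL}, and functions on $\T^n$ are identified with periodic functions on $\R^n$. Thus $u$ is a subsolution if, for each $i$, $u_i\le\psi_i^+$ and $(u_i)_t+F_i\le0$ on $\{u_i>\psi_i^-\}$. It is a supersolution if $u_i\ge\psi_i^-$ and $(u_i)_t+F_i\ge0$ on $\{u_i<\psi_i^+\}$.

We use the comparison principle in the following form. Under (H1) and (H3), if $u$ is a subsolution, $v$ is a supersolution, and one of them is Lipschitz in $x$, then
\begin{equation}\label{comparison}
t\mapsto\max_{i,x}\,(u_i-v_i)_+(x,t)\quad\text{is nonincreasing}.
\end{equation}
The usual proof \cite{CIL,IK} applies. At a positive maximum we have $u_i>\psi_i^-$ and $v_i<\psi_i^+$, so both inequalities are available. The coupling has the right sign by (H3), and the Lipschitz bound keeps the gradients of the test functions bounded.

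\begin{proof}[Proof of Proposition {\rm\ref{prop:wp}}]
Let first $u_0\in C^2$, and put $M:=\max_{i,x}|F_i(x,u_0,Du_{0,i},D^2u_{0,i})|$. In $H_i^a$, replace $p$ by its projection onto a large ball. For this truncated problem, \eqref{comparison} holds without any Lipschitz assumption. By (H3), the functions $\min\{u_0+Mt\one,\psi^+\}$ and $\max\{u_0-Mt\one,\psi^-\}$, taken componentwise, are a supersolution and a subsolution. Perron's method \cite{IK} gives a solution $u$, and \eqref{comparison} gives $|(u_i)_t|\le M$.

We bound the gradient by a weak Bernstein argument; see \cite{B,AT} for related estimates. Let $|u|\le R$ on $\T^n\times[0,T]$. Let $K$ be larger than the Lipschitz constants of $u_0$ and of the finite obstacles, and smaller than the truncation radius. Suppose that, for some $\ep>0$,
\[
u_i(x,t)-u_i(y,t)-K|x-y|-\frac{\ep}{T-t}
\]
has a positive maximum in $(i,x,y,t)$. At a maximum point, $t>0$, $0<d:=|x-y|\le\sqrt n$, $u_i(x,t)>\psi_i^-(x)$ and $u_i(y,t)<\psi_i^+(y)$. Put $r:=u(y,t)$. By (H3), $H_i^a(x,u(x,t),p)\ge H_i^a(x,r,p)$. Hence \cite[Theorem 8.3]{CIL} yields $|\tau|\le M$, $|p|=K$, a control $a$, and matrices $X,Y$ such that
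\begin{gather*}
\tr\big(A_i^a(x)X\big)\ge\tau+H_i^a(x,r,p),\qquad \tr\big(A_i^a(y)Y\big)\le\tau+H_i^a(y,r,p),\\
Xv\cdot v-Yv'\cdot v'\le\frac{2K}{d}|v-v'|^2\qquad\text{for all } v,v'\in\R^n.
\end{gather*}
Let $s:=e^{2C_Rd}$. If $K$ is large, (H2) gives $H_i^a(y,r,p)\le sH_i^a(x,r,p)$. Taking for $v$ and $v'$ the columns of $s\sig_i^a(x)$ and $\sig_i^a(y)$, we find
\[
(s^2-1)\tau+(s^2-s)H_i^a(x,r,p)\le\frac{2K}{d}\,|s\sig_i^a(x)-\sig_i^a(y)|^2\le CKd.
\]
Therefore $H_i^a(x,r,p)\le C(1+K)$, which is false for large $K$ by (H2).

The resulting Lipschitz constant depends on neither $T$ nor the truncation, except through $R$. It does not depend on $R$ if the $H_i^a$ do not depend on $r$. This proves existence and the Lipschitz bounds for $u_0\in C^2$. A general $u_0$ is a uniform limit of smooth data lying between the obstacles. By \eqref{comparison}, the corresponding solutions converge uniformly on $\T^n\times[0,\infty)$ to a solution, and every continuous solution with datum $u_0$ equals this limit. The monotonicity of the distance between two solutions passes to the limit.
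\end{proof}

The convexity hypotheses enter through the following inequality.

\begin{lem}\label{lem:convex}
Let $R>0$. Put $\kap=2$ under {\rm(H4a)} and $\kap=1$ under {\rm(H4b)}. There are $C_1>0$ and a continuous nondecreasing function $\gam\ge0$, positive on $(0,\infty)$, such that $h:=H_i^a(x,r,\cdot)$ satisfies
\begin{multline}\label{convex}
(1-\beta)h(p)+\beta h(p+q)-h(p+\beta q)\\
\ge\beta(1-\beta)\big(\gam(|q|)-C_1|\sig_i^a(x)^Tq|^{\kap}\big)
\end{multline}
for all $i,a,x$, $\beta\in[0,1]$ and $|r|,|p|,|p+q|\le R$. Under {\rm(H4a)} we can take $\gam(s)=\theta s^2$ with $\theta>0$.
\end{lem}

\begin{proof}
Write $\sig=\sig_i^a(x)$. Under (H4a), compactness gives $\theta,C_1>0$ with $D^2h\,q\cdot q+2C_1|\sig^Tq|^2\ge2\theta|q|^2$ for $|r|,|p|\le R$. So $h(p)+C_1|\sig^Tp|^2-\theta|p|^2$ is convex on the ball, which is \eqref{convex}.

Under (H4b), the contribution of $G_i^a$ to the left side of \eqref{convex} is concave in $\beta$ and vanishes at $\beta=0,1$. It is therefore at least $2\beta(1-\beta)$ times its value at $\beta=1/2$. By compactness, that value has a positive lower bound when $|q|\ge s>0$. The contribution of $f_i^a$ is at least $-C_1\beta(1-\beta)|\sig^Tq|$, since $f_i^a$ is locally Lipschitz.
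\end{proof}

We also need the theorem on sums with variable weights.

\begin{lem}\label{lem:sums}
Let $g_0,g_1,g_2$ be Lipschitz on $\R^{n+1}$, let $\al_0,\al_1,\al_2$ be affine functions of $\lam\in\R$, and let $\phi$ be smooth. Suppose that
\[
\Psi(z,\lam):=\sum_{k=0}^2\al_k(\lam)g_k(z_k)-\phi(z,\lam)
\]
has a local maximum at $(\bar z,\bar\lam)$, where $\al_k(\bar\lam)>0$. Put $P_k:=D_{z_k}\phi(\bar z,\bar\lam)/\al_k(\bar\lam)$. Then there are $\lam^l\to\bar\lam$, $z_k^l\to\bar z_k$ and $(P_k^l,X_k^l)\in J^{2,+}g_k(z_k^l)$ with $P_k^l\to P_k$ such that, for all $W=(v_0,v_1,v_2,\nu)$,
\[
\sum_{k=0}^2\big(\al_k(\lam^l)X_k^lv_k\cdot v_k+2\al_k'\,\nu\,P_k\cdot v_k\big)\le D^2\phi(\bar z,\bar\lam)W\cdot W+o(1)|W|^2
\]
as $l\to\infty$.
\end{lem}

\begin{proof}
By adding a quartic term to $\phi$, we may assume that the maximum is strict. Let $\Psi^l$ be obtained by replacing each $g_k$ by its sup-convolution $g_k^l$ with parameter $1/l$. The $g_k^l$ are Lipschitz and semiconvex, and the weights are positive, so $\Psi^l$ is semiconvex near $(\bar z,\bar\lam)$. It has local maximum points converging to $(\bar z,\bar\lam)$. By the results of Jensen and Aleksandrov \cite[Lemma A.3, Theorem A.2]{CIL}, there are points converging to $(\bar z,\bar\lam)$ at which each $g_k^l$ is twice differentiable, $|D\Psi^l|\le1/l$, and $D^2\Psi^l\le I/l$. Written out, these are the asserted relations for the derivatives of $g_k^l$. By \cite[Lemma A.5]{CIL}, those derivatives are superjets of $g_k$ at points within distance $C/l$.
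\end{proof}

\begin{rem}
The following interpretation is not used in the proofs. In (C), a minimizing player controls the drift and the diffusion, and may stop at the cost $\psi^+$. The opponent may stop and receive $\psi^-$. Through the nonconvex part of $H$, the opponent also acts on the discount rate, on the rates of jumps between components, and on the drift within the range of $\sig$. Apart from stopping, these actions only reweight trajectories. In \eqref{eq:isaacs} the opponent changes the quadratic variation, which is a singular change of the law. Theorems \ref{thm:main} and \ref{thm:counter} show that this distinction matters for the large-time behavior.
\end{rem}

\section{Large-Time Behavior}

In this section, (H1), (H3) and one of (H4a), (H4b) are in force. Condition (H2) is used only through Proposition \ref{prop:wp}.

\subsection{Rigidity Result and Proof of Main Theorem}

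\begin{thm}\label{thm:key}
Every bounded Lipschitz solution of the equation in {\rm(C)} on $\T^n\times\R$ is independent of $t$.
\end{thm}

The proof occupies the next two subsections. We first derive the results of the introduction.

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Suppose that $u_0\in C^2$. Then $u$ is Lipschitz by Proposition \ref{prop:wp}. Along some sequence $t_l\to\infty$, the functions $u(\cdot,\cdot+t_l)$ converge locally uniformly to a bounded Lipschitz solution on $\T^n\times\R$. By Theorem \ref{thm:key}, the limit is a solution $V$ of (EO). The function $\|u(\cdot,t)-V\|_\infty$ is nonincreasing and tends to $0$ along $t_l$, so $u(\cdot,t)\to V$.

In general, $u$ is a uniform limit on $\T^n\times[0,\infty)$ of solutions with $C^2$ data. These are bounded, so each of them converges as $t\to\infty$. Hence $u$ converges too, and its limit solves (EO) by stability.
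\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:scalar}}]
Let $U$ be the solution without obstacles and with zero initial data. By comparison, $\max U(\cdot,t)$ is subadditive and $\min U(\cdot,t)$ is superadditive in $t$. Their difference is bounded by Proposition \ref{prop:wp}. By Fekete's lemma, $U+c_Ht$ is bounded for some $c_H\in\R$. Theorem \ref{thm:main}, applied to $H^a-c_H$, shows that $U+c_Ht$ converges to a Lipschitz solution $v$ of (E).

Let $c_H>0$ and $\psi^-\equiv-\infty$. Then $u\le v+C-c_Ht$, so $u<\psi^+$ for large $t$. From then on $u+c_Ht$ solves the equation with Hamiltonians $H^a-c_H$ and no obstacles, and it converges. The other case in (i) is symmetric.

In case (ii), either $\psi^+$ is finite, or $c_H\ge0$ and $v+C$ is a supersolution for large $C$. Likewise, either $\psi^-$ is finite, or $c_H\le0$ and $v-C$ is a subsolution. So $u$ is bounded, and Theorem \ref{thm:main} applies.
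\end{proof}

\subsection{Two Maximization Problems and Their Approximation}

Let $u$ be as in Theorem \ref{thm:key}, with $L$-Lipschitz components. Let $\cH$ be the closure of its time translates under locally uniform convergence. This is a compact, translation invariant set of solutions. For $\xi=(w,i,x)\in\cH\times\{1,\dots,N\}\times\T^n$ and $m>0$, set
\[
\Om(\xi,m):=\max_{t\ge0}\{w_i(x,t)-w_i(x,0)-mt\},\qquad \Om(m):=\max_\xi\Om(\xi,m).
\]
The function $\Om(\xi,m)$ is continuous in $\xi$, and convex and nonincreasing in $m$.

\emph{We assume that some component of $u$ fails to be nonincreasing in $t$}, and look for a contradiction. Then $\Om(m)>0$ for small $m$. We fix such an $m$ at which the convex function $\Om$ is twice differentiable. For $0<\mu\le m/2$, put $m':=m-\mu$ and
\begin{gather*}
Z:=\{\xi:\Om(\xi,m)=\Om(m)\},\\
\Lam:=\max_{\xi\in Z}\Om(\xi,m')\ge\Om(m),\qquad \Del:=\Om(m')-\Lam.
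\end{gather*}
If $\xi\in Z$, the convex function $\Om(\xi,\cdot)$ touches $\Om$ from below at $m$. It therefore lies above the tangent line of $\Om$ at $m$, and so
\begin{equation}\label{Delta}
0\le\Del\le C\mu^2.
\end{equation}
From now on, $C$ denotes constants that may depend on the data, on $u$ and on $m$, but not on $\mu$ or on the parameters
\[
\ep\in(0,1],\qquad\rho\in(0,\rho_0],\qquad b\in(0,1/3).
\]
The symbols $o(1)$ and $o(b)$ refer to $b\to0$ with $\mu,\ep,\rho$ fixed.

Given $w\in\cH$, an index $i$, points $x_0,x_1,x_2\in\R^n$, times $t_1,t_2\ge t_0$, and $\lam\in[1/2,3/2]$, we write
\begin{gather*}
\beta:=b\lam,\qquad y:=(1-\beta)x_1+\beta x_2-x_0,\\
\ell_1:=\Om(m)+m(t_1-t_0),\qquad \ell_2:=\Lam+m'(t_2-t_0),\\
R_k:=w_i(x_k,t_k)-w_i(x_0,t_0)-\ell_k\qquad(k=1,2),
\end{gather*}
and define
\[
\Phi:=(1-\beta)R_1+\beta R_2-\frac{b|x_2-x_1|^2}{2\rho}-\frac{|y|^2}{2b\ep\rho}-C_0b\rho(\lam-1)^4.
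\]
The constants $C_0\ge1$ and $\rho_0\in(0,1]$ are chosen below. By periodicity, translation invariance and compactness of $\cH$, the function $\Phi$ attains its maximum over all these variables at a point with $t_0=0$ and $x_0\in[0,1]^n$. The maximum is nonnegative: take $\lam=1$ and $x_0=x_1=x_2$, with $(w,i,x_0)\in Z$ realizing $\Lam$ and with optimal $t_1,t_2$. All letters now refer to this maximum point. Set
\begin{gather*}
q:=\frac{x_2-x_1}{\rho\lam(1-\beta)},\qquad p_0:=\frac{y}{b\ep\rho},\qquad p_1:=p_0-\beta q,\qquad p_2:=p_1+q,\\
r_k:=w(x_k,t_k)\in\R^N,\qquad \del:=\rho(|q|+\ep).
\end{gather*}

\subsection{Key Estimates}

The first lemma locates the maximum point. The second extracts the information carried by the equation. For $J\subset\{1,\dots,N\}$, we denote by $\one_J\in\R^N$ its indicator vector.

\begin{lem}[Key Estimates 1]\label{lem:key1}
For suitable $C_0$ and $\rho_0$, there is a sequence $b\to0$ along which $i$ is constant, $w,x_k,t_k,\lam,p_k$ converge, and the following hold.
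\begin{itemize}
\item[(i)] $|p_k|\le L$, $|x_1-x_0|\le Cb\del$ and $|x_2-x_0|\le C\del$.
\item[(ii)] $|R_1|\le Cb\del+o(b)$ and $|R_2|\le C\del+o(1)$. Moreover, $|\lam-1|\le1/4$ and $(\lam-1)^4\le C(|q|+\ep)+o(1)$.
\item[(iii)] $t_k>0$ and $w_i(x_k,t_k)>\psi_i^-(x_k)$ for $k=1,2$, and $w_i(x_0,0)<\psi_i^+(x_0)$.
\end{itemize}
\end{lem}

\begin{lem}[Key Estimates 2]\label{lem:key2}
Let $\gam,\kap$ be as in Lemma \ref{lem:convex}, with $R\ge\max\{L,\sup|u|\}$. For all $\mu,\ep,\rho$ as above, there exist $i,a,x$, vectors $r,p,q$ with $|r|,|p|,|p+q|\le R$, and a set $J\not\ni i$, such that $h:=H_i^a(x,\cdot,\cdot)$ has the following properties.
\begin{itemize}
\item[(i)] For each $j\in J$, $h(r-se_j,p)=h(r,p)$ for all small $s>0$.
\item[(ii)] With $\cE:=h(r,p+q)-h(r+\Del\one_J,p+q)\ge0$,
\[
\gam(|q|)+\rho\mu^2\le C\Big(\frac{\rho|q|^2}{\ep}+\rho\ep+\rho(|q|+\ep)^{1/2}|q|^{2\kap-2}+\cE\Big).
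\]
\end{itemize}
\end{lem}

Here $|q|^0:=1$. Let us see how Lemma \ref{lem:key2} implies the rigidity theorem.

\begin{proof}[Proof of Theorem {\rm\ref{thm:key}}]
Assume (H4b), so that $\kap=1$. By Lemma \ref{lem:key2} (i), $h$ is not strictly decreasing in $r_j$ for $j\in J$. It is therefore independent of these variables, and $\cE=0$. Fix $\mu$ and $\ep$, and let $\rho\to0$. By (ii), $\gam(|q|)\le C\rho/\ep$, so $q\to0$. Dividing (ii) by $\rho$, we obtain $\mu^2\le C(\ep+\ep^{1/2})$ in the limit. This is false for small $\ep$.

Assume (H4a), so that $\kap=2$ and $\gam(s)=\theta s^2$. Since $q$ is bounded and $\ep\le1$, (ii) gives
\[
\theta|q|^2+\rho\mu^2\le C_2\big(\rho|q|^2/\ep+\rho\ep+\cE\big)
\]
for some constant $C_2$. For small $\mu$ we may choose $\ep=\mu^2/(2C_2)$ and $\rho=\theta\ep/(2C_2)$. With $s:=|q|+\mu^2$, we get
\begin{equation}\label{s-bound}
s^2\le C\cE.
\end{equation}
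Let $j\in J$. The $C^1$ function $\partial_{r_j}h$ is nonpositive by (H3), and it vanishes at $(r,p)$ by (i). So its gradient vanishes at $(r,p)$. Let $\omega$ be a bounded nondecreasing modulus of continuity for the second derivatives of the $H_i^a$ on the relevant compact set. By \eqref{Delta},
\[
|\partial_{r_j}h(r+\tau\Del\one_J,p+q)|\le Cs\,\omega(Cs)\qquad\text{for }0\le\tau\le1.
\]
Integrating in $\tau$ and using \eqref{Delta} again, we find $\cE\le C\mu^2s\,\omega(Cs)$. Together with \eqref{s-bound}, this yields $\mu^2\le s\le C\mu^2\omega(Cs)$. Hence $s\le C\mu^2$, and then $1\le C\omega(C\mu^2)$. This is false for small $\mu$.

In both cases we have reached a contradiction, so all components of $u$ are nonincreasing in $t$. Thus $u(\cdot,t)$ converges uniformly as $t\to-\infty$ to a Lipschitz function $V$, which solves (EO) by stability. By \eqref{comparison}, $\|u(\cdot,t)-V\|_\infty$ is nonincreasing in $t$. It tends to $0$ as $t\to-\infty$, so it vanishes identically.
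\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{lem:key1}}]
Varying $x_k$ alone in $\Phi$ shows that $w_i(\cdot,t_k)$ is touched at $x_k$ by a smooth function with gradient $p_k$. Hence $|p_k|\le L$ and $|q|\le2L$. It follows that $|y|\le Lb\ep\rho$ and $|x_2-x_1|\le\frac32\rho|q|$. Since $x_1-x_0=y-\beta(x_2-x_1)$, we obtain (i).

Let $\xi=(w,i,x_0)$. By (i) and the definition of $\Om$,
\begin{equation}\label{R-upper}
\begin{aligned}
R_1&\le\Om(\xi,m)-\Om(m)+Cb\del\le Cb\del,\\
R_2&\le\Om(\xi,m')-\Lam+C\del\le C.
\end{aligned}
\end{equation}
Since $\Phi\ge0$,
\begin{equation}\label{R-lower}
(1-\beta)R_1+\beta R_2\ge C_0b\rho(\lam-1)^4.
\end{equation}
Therefore $R_1\ge-Cb$ and $R_2\ge-C\del$. In particular $t_1$ and $t_2$ are bounded, and we can extract a convergent sequence $b\to0$.

Because $R_1\to0$, the first line of \eqref{R-upper} shows that the limit of $\xi$ belongs to $Z$. By the definition of $\Lam$, the second line improves to $R_2\le C\del+o(1)$. Returning to \eqref{R-lower}, we get
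\[
R_1\ge-Cb\del-o(b),\qquad C_0(\lam-1)^4\le C(|q|+\ep)+o(1),
\]
where $C$ does not depend on $C_0$. As $|q|+\ep\le2L+1$, we can fix $C_0$ so that $|\lam-1|\le1/4$ for small $b$. This proves (ii).

Finally, for $k=1,2$,
\[
w_i(x_k,t_k)-w_i(x_0,0)=\ell_k+R_k\ge\Om(m)-C\rho-o(1),\qquad |x_k-x_0|\le C\rho.
\]
If $\rho_0$ is small, the difference on the left exceeds $\Om(m)/2$.For $\rho_0$ small, this excludes $t_k=0$. It also gives
\begin{gather*}
w_i(x_k,t_k)>\psi_i^-(x_0)+\Om(m)/2>\psi_i^-(x_k),\\
w_i(x_0,0)<\psi_i^+(x_1)-\Om(m)/2<\psi_i^+(x_0),
\end{gather*}
whenever the obstacle in question is finite. This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{lem:key2}}]
We work along the sequence of Lemma \ref{lem:key1}.

\smallskip
\emph{Step 1. The second order terms.} Fix $b$. By Lemma \ref{lem:key1}, the constraints on the times and on $\lam$ are inactive. We apply Lemma \ref{lem:sums} with $z_k=(x_k,t_k)$, $g_0=-w_i$, $g_1=g_2=w_i$, and the weights $1$, $1-b\lam$, $b\lam$. This gives subjets of $w_i$ at points $(x_0^l,t_0^l)\to(x_0,0)$, and superjets at points $(x_k^l,t_k^l)\to(x_k,t_k)$ for $k=1,2$. Their spatial gradients tend to $p_k$, and their time derivatives tend to
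\[
\tau_0=(1-\beta)m+\beta m',\qquad\tau_1=m,\qquad\tau_2=m'.
\]
Let $X_k^l$ be their spatial Hessians. By Lemma \ref{lem:key1} (iii), the obstacles are inactive in the three viscosity inequalities. Choose a control $a_l$ attaining the maximum in the supersolution inequality. The two subsolution inequalities hold for this same control. We may assume that $a_l\to a$. With $E_k:=\tau_k+H_i^a(x_k,r_k,p_k)$, we have
\begin{gather*}
\limsup_{l\to\infty}\tr\big(A_i^{a_l}(x_0^l)X_0^l\big)\le E_0,\\
\liminf_{l\to\infty}\tr\big(A_i^{a_l}(x_k^l)X_k^l\big)\ge E_k\qquad(k=1,2).
\end{gather*}

Let $\eta\in[0,1/2]$, and let $\nu\in\R^n$ range over a fixed bounded set. Define the speeds
\[
s_0:=1,\qquad s_1:=1+\frac{\beta\eta}{1-\beta},\qquad s_2:=1-\eta,
\]
so that $(1-\beta)s_1+\beta s_2=1$, and put $S_k:=s_k\sig_i^a(x_k)$. In Lemma \ref{lem:sums}, take for $v_k$ the $j$-th column of $s_k\sig_i^{a_l}(x_k^l)$, with zero time component, and take $\nu_j$ as the variation of $\lam$. Sum over $j$ and let $l\to\infty$.

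Along such a direction, the first derivative of $y$ is the $j$-th column of
\[
Y:=(1-\beta)S_1+\beta S_2-S_0+b(x_2-x_1)\otimes\nu,
\]
and its second derivative is the $j$-th column of $S_2-S_1$ multiplied by $2b\nu_j$. The terms of $\Phi$ that are linear in time contribute nothing. We obtain
\begin{multline*}
(1-\beta)s_1^2E_1+\beta s_2^2E_2-E_0+2b\,\nu\cdot\big(S_2^Tp_2-S_1^Tp_1\big)\\
\le\frac b\rho|S_2-S_1|^2+\frac{|Y|^2}{b\ep\rho}+2b\,\nu\cdot(S_2-S_1)^Tp_0+12C_0b\rho(\lam-1)^2|\nu|^2.
\end{multline*}
Recall that $p_2-p_0=(1-\beta)q$ and $p_1-p_0=-\beta q$. By Lemma \ref{lem:key1} (i) and the choice of the speeds, $|S_2-S_1|\le C(\eta+\del)$ and $|Y|\le Cb\del$. Note also that
\[
\del\le\frac{\del^2}{\ep\rho}\le2\cR,\qquad\text{where}\quad
\cR:=\frac{\eta^2}{\rho}+\frac{\rho|q|^2}{\ep}+\rho\ep+\rho(\lam-1)^2|\nu|^2.
\]
Consequently,
\begin{equation}\label{second}
(1-\beta)s_1^2E_1+\beta s_2^2E_2-E_0+2b\,\nu\cdot\big((1-\beta)S_2+\beta S_1\big)^Tq\le Cb\,\cR.
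\end{equation}

\smallskip
\emph{Step 2. The coupling.} Passing to a subsequence, we may assume that $a$ converges as $b\to0$. We denote limits by bars, and set $h_b:=H_i^a(x_0,\cdot,\cdot)$ and $h:=H_i^{\bar a}(\bar x_0,\cdot,\cdot)$. Define $d\in\R^N$ by
\[
d_j:=\ell_1-\big(w_j(x_0,t_1)-w_j(x_0,0)\big)\ge0,
\]
and let $J:=\{j:\bar d_j>0\}$. By Lemma \ref{lem:key1}, we have $d_i\le Cb\del+o(b)$, so $i\notin J$, and
\[
|r_1-(r_0+\ell_1\one-d)|\le Cb\del.
\]
Since $\ell_1\ge0$, it follows from (H1) and (H3) that
\begin{equation}\label{E1}
E_1\ge\tilde E_1-Cb\del-o(b),\qquad\text{where }\tilde E_1:=m+h_b(r_0,p_1).
\end{equation}

For every $j$,
\[
(r_2-r_0)_j\le m't_2+\Om\big((w,j,x_0),m'\big)+C\del\le\ell_2+\Del+C\del.
\]
If $j\notin J$, then $(\bar w,j,\bar x_0)\in Z$, and the last bound improves to $\ell_2+C\del+o(1)$. For $j=i$ we also have $(r_2-r_0)_i=\ell_2+R_2\ge\ell_2-C\del-o(1)$. Since $\ell_2\ge0$, (H1) and (H3) give
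\[
H_i^a(x_2,r_2,p_2)\ge h_b(r_0+\Del\one_J,p_2)-C\del-o(1).
\]
We take $a,x,r,p,q$ in the statement to be $\bar a,\bar x_0,\bar r_0,\bar p_0,\bar q$. Then $\bar p_2=\bar p_0+\bar q$, and
\begin{equation}\label{E2}
E_2\ge\tilde E_2-\cE-C\del-o(1),\qquad\text{where }\tilde E_2:=m'+h_b(r_0,p_2).
\end{equation}

To prove (i), let $b\to0$ in \eqref{second} with $\eta=0$ and $\nu=0$. As $\tau_1-\tau_0$, $p_1-p_0$ and $x_1-x_0$ tend to zero, we get $h(\bar r_0+\bar\ell_1\one-\bar d,\bar p_0)\le h(\bar r_0,\bar p_0)$. On the other hand, $\bar d\ge0$ and $\bar d_i=0$. So for $j\in J$ and $0\le s\le\bar d_j$, (H3) gives
\[
h(\bar r_0,\bar p_0)\le h(\bar r_0-se_j,\bar p_0)\le h(\bar r_0-\bar d,\bar p_0)\le h(\bar r_0+\bar\ell_1\one-\bar d,\bar p_0).
\]
All these quantities are therefore equal, which is (i).

\smallskip
\emph{Step 3. Conclusion.} We have
\[
(1-\beta)(s_1^2-1)=2\beta\eta+\frac{\beta^2\eta^2}{1-\beta},\qquad\beta(s_2^2-1)=-2\beta\eta+\beta\eta^2,
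\]
and $\tilde E_1-\tilde E_2\ge\mu-C|q|$. Moreover, $E_0=\tau_0+h_b(r_0,p_1+\beta q)$. With $\sig:=\sig_i^a(x_0)$, Lemma \ref{lem:convex} yields
\begin{multline*}
(1-\beta)s_1^2\tilde E_1+\beta s_2^2\tilde E_2-E_0\\
\ge\beta(1-\beta)\big(\gam(|q|)-C_1|\sig^Tq|^\kap\big)+2\beta\eta(\mu-C|q|)-C\beta\eta^2.
\end{multline*}
We combine this with \eqref{second}, \eqref{E1} and \eqref{E2}, divide by $\beta$, and let $b\to0$. Replacing $\sig_i^a(x_2)$ by $\sig$ costs at most $C\del\le C\cR$. Also, $\eta|q|\le\eta^2/\rho+\rho|q|^2\le\cR$. Dropping the bars, we arrive at
\[
\gam(|q|)-C_1|\sig^Tq|^\kap+\frac{2(1-\eta)}{\lam}\,\nu\cdot\sig^Tq+2\eta\mu\le C(\cR+\cE).
\]
Choose $\nu:=2C_1|\sig^Tq|^{\kap-2}\sig^Tq$, with $\nu=0$ if $\sig^Tq=0$. Then $|\nu|\le C|q|^{\kap-1}$. Since $2(1-\eta)/\lam\ge4/5$, the third term on the left dominates the second. By Lemma \ref{lem:key1} (ii), $(\lam-1)^2\le C(|q|+\ep)^{1/2}$. Hence, for some constant $C_3\ge m$,
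\[
\gam(|q|)+2\eta\mu\le C_3\Big(\frac{\eta^2}{\rho}+\frac{\rho|q|^2}{\ep}+\rho\ep+\rho(|q|+\ep)^{1/2}|q|^{2\kap-2}+\cE\Big).
\]
The choice $\eta:=\rho\mu/C_3\le1/2$ gives (ii).
\end{proof}

\begin{rem}
For couplings that are merely Lipschitz, the last requirement of (H4b) was used only to get $\cE=0$. We do not know whether it can be dropped. It holds for all linear couplings, and Theorem \ref{thm:main} shows that it is unnecessary under (H4a).
\end{rem}

\section{Nonconvergence without Convexity in the Hessian}

We construct a wave whose fronts are curved and whose diffusion is tangent to the fronts. On such a wave the diffusion acts as a first order term, so concavity in the Hessian can cancel convexity in the gradient.

\begin{proof}[Proof of Theorem {\rm\ref{thm:counter}}]
Let $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(1,1)$. For $x=(x',x_3)\in\R^2\times\R$, set
\begin{gather*}
\phi(x'):=\sum_{j=1}^3\cos(2\pi v_j\cdot x'),\qquad S(x):=x_3-\phi(x'),\\
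\xi_j(x):=(v_j,\,D\phi(x')\cdot v_j)\in\R^3,\qquad k_j(x):=D^2\phi(x')v_j\cdot v_j.
\end{gather*}
Then $\xi_j\cdot DS=0$ and $D^2S\,\xi_j\cdot\xi_j=-k_j$.

We claim that $\sum_jk_j^2>0$ everywhere. If all $k_j$ vanish at a point, then $D^2\phi=0$ there. The matrices $v_j\otimes v_j$ are linearly independent, so the three cosines vanish. But when the first two vanish, the third equals $\pm1$. This proves the claim.

For $a\in\cA:=[1/2,3/2]^3$, define
\begin{gather*}
A^a:=\sum_ja_j\,\xi_j\otimes\xi_j,\\
H^a(x,p):=\frac{\sum_jk_j^2}{|DS|^2}\,|p|^2+\Big(1-\sum_jk_j\Big)p_3+\frac14\sum_j(a_j-1)^2.
\end{gather*}
These coefficients are smooth and periodic. They satisfy (H1)--(H3), with $\sig^a$ the matrix with columns $\sqrt{a_j}\,\xi_j$. The Hamiltonians are uniformly convex, and $\ker A^a=\R\,DS$ for every $a$.

Let $u:=\ep\sin(2\pi(S-t))$ and $\zeta:=2\pi\ep\cos(2\pi(S-t))$. Then $u$ is periodic in $x$ and in $t$, and
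\[
u_t=-\zeta,\qquad Du=\zeta DS,\qquad u_{x_3}=\zeta,\qquad D^2u\,\xi_j\cdot\xi_j=-\zeta k_j.
\]
Take $\ep>0$ so small that $|\zeta k_j|\le1/4$ everywhere. For $|z|\le1/4$,
\[
\min_{1/2\le\al\le3/2}\Big\{\al z+\frac14(\al-1)^2\Big\}=z-z^2.
\]
Applying this with $z=\zeta k_j$, we see that the left side of \eqref{eq:isaacs} equals
\[
-\zeta+\sum_j\big(\zeta k_j-\zeta^2k_j^2\big)+\zeta^2\sum_jk_j^2+\Big(1-\sum_jk_j\Big)\zeta=0.\qedhere
\]
\end{proof}

\end{document}
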